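\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmPR}{Theorem PR}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{thm4}{Theorem 4}
\newtheorem*{cor1}{Corollary 1}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{problemPR}{Problem PR}

\def\er{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Null Sets And Curves Removable For Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
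\subjclass[2020]{26B25, 52A20, 28A80}
\keywords{Locally convex function, $c$-removable set, intervally thin set, DC function, Cantor dust, Koch curve}

\begin{abstract}
A closed set $M\subset\er^d$ is $c$-removable if every continuous function on $\er^d$ which is locally convex off $M$ is convex. Pokorn\'y and Rmoutil proved this property for compact sets which are intervally thin in $d$ independent directions and have $\sigma$-finite $(d-1)$-dimensional measure. We show that Lebesgue measure zero suffices and that the directions may vary from point to point. We also prove that a closed subset of a countable union of Lipschitz hypersurfaces is $c$-removable if and only if it contains no piece of a DC hypersurface. Three questions of Pokorn\'y and Rmoutil are answered: the Cantor dust is $c$-removable, so is the Koch curve, and there is a totally disconnected compact planar set of finite length which is not.
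\end{abstract}
\maketitle

\section{Introduction}

This article continues the study of negligible sets for convexity carried out by Tabor and Tabor \cite{TT} and by Pokorn\'y and Rmoutil \cite{PR}. Throughout, $d\geq2$. Following \cite{PR}, a closed set $M\subset\er^d$ is \emph{$c$-removable} if each continuous $f:\er^d\to\er$ which is locally convex on $\er^d\setminus M$ is convex. The following terms allow us to state the old and the new results together.

\begin{definition}
Let $M\subset\er^d$ be closed. A segment $[x,y]$ is \emph{clear} if there are $x_n\to x$ and $y_n\to y$ such that each $[x_n,y_n]\cap M$ is empty. It is \emph{almost clear} if the same holds with ``countable'' in place of ``empty''. A direction $v\in S^{d-1}$ is \emph{(almost) clear at $x$} if $[x-tv,x+tv]$ is (almost) clear for some $t>0$.
\end{definition}

The set $M$ is \emph{intervally thin} if all segments are clear, and \emph{intervally thin in direction $v$} if all segments parallel to $v$ are clear. Closed intervally thin sets, which may have positive measure, are $c$-removable by \cite{TT}. The two further sufficient conditions known to us are Theorem~1 and Proposition~1 of \cite{PR}.

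\begin{thmPR}
Let $M\subset\er^d$ be compact and intervally thin in $d$ linearly independent directions. Then $M$ is $c$-removable in each of the following cases:
\begin{enumerate}[(1)]
\item $M$ has $\sigma$-finite $\Ha^{d-1}$ measure;
\item $d=2$ and all segments are almost clear.
\end{enumerate}
\end{thmPR}

Both cases are proved on lines that meet $M$ in a countable set. Besides asking for a characterization of $c$-removable sets, the authors of \cite{PR} left open three concrete questions.

\begin{problemPR}
(i) Does the square of the ternary Cantor set, the Cantor dust, belong to the $c$-removable sets? (ii) Can a planar continuum with more than one point, for instance the Koch curve, be $c$-removable? (iii) Can $c$-removability fail for a closed totally disconnected planar set of measure zero?
\end{problemPR}

We answer all three affirmatively. Our main sufficient condition is the following.

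\begin{thm1}
Let $M\subset\er^d$ be closed and suppose that
\begin{enumerate}[(a)]
\item at every point of $M$ the clear directions span $\er^d$;
\item at Lebesgue almost every point of $M$ the clear directions are dense in $S^{d-1}$.
\end{enumerate}
Then $M$ is $c$-removable. If $M$ is intervally thin in $d$ linearly independent directions, then ``clear'' can be replaced by ``almost clear'' in {\rm(b)}.
\end{thm1}

Condition (b) is void for null sets. Thus the assumption of $\sigma$-finite $\Ha^{d-1}$ measure in Theorem~PR can be relaxed to $\Ha^d(M)=0$. Theorem~1 also covers all closed intervally thin sets, and it extends case (2) of Theorem~PR to every dimension. The next result, which settles question (i), shows that (b) cannot be dropped.

\begin{cor1}
Let $A_1,\dots,A_d\subset\er$ be closed and non-empty. Then $A_1\times\dots\times A_d$ is $c$-removable if and only if at least one factor is Lebesgue null and at least two factors are nowhere dense.
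\end{cor1}

That planar products of positive measure are not $c$-removable was proved in \cite[Theorem~2]{PR}.

We obtain a characterization in a second class of sets, with no thinness assumed. A \emph{Lipschitz hypersurface} is an isometric copy of the graph of a Lipschitz function on $\er^{d-1}$. A function is \emph{DC} if it is a difference of two convex functions, and a \emph{DC piece} is an isometric copy of the graph of a DC function on an open ball in $\er^{d-1}$.

\begin{thm2}
Let $M\subset\er^d$ be a closed set covered by countably many Lipschitz hypersurfaces. Then $M$ is $c$-removable if and only if it contains no DC piece.
\end{thm2}

It is remarked in \cite{PR} that smooth curves are not $c$-removable. Theorem~2 shows how much smoothness this requires. No $C^{1,1}$ hypersurface is $c$-removable, but some hypersurfaces of class $C^{1,\alpha}$ for all $\alpha<1$ are (Example~\ref{weier}). This already answers question (ii). The candidate proposed in \cite{PR} works as well. In Section~5 we recall the Koch curves $K_\theta$, $0<\theta<\pi/4$, whose dimensions fill the interval $(1,2)$; the classical one is $K_{\pi/6}$.

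\begin{thm3}
Every Koch curve $K_\theta$ is $c$-removable.
\end{thm3}

Totally disconnected compact sets which are not $c$-removable were found by Pokorn\'y \cite{P} and in \cite{PR}. In answer to question (iii), we construct one which is not only null but has finite $\Ha^{d-1}$ measure.

\begin{thm4}
There is a totally disconnected compact set $K\subset\er^d$ which satisfies $\Ha^{d-1}(K)<\infty$, is intervally thin in every direction orthogonal to $e_d$, and is not $c$-removable. The last property is witnessed by a locally Lipschitz function.
\end{thm4}

The size of $K$ is optimal, since a closed set with $\Ha^{d-1}(M)=0$ has null projections onto hyperplanes and so is intervally thin. Theorem~4 also shows that $d-1$ directions do not suffice in Theorem~1, even for totally disconnected sets. By contrast, Kalmykov, Kovalev and Rajala \cite{KKR} proved that all closed totally disconnected sets of finite $\Ha^{d-1}$ measure are removable for the intrinsic metric.

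Our removability proofs study the points where a function is touched from above by a quadratic polynomial. This is the Alexandrov--Bakelman--Pucci method. Its use for removing null sets is due to Caffarelli, Li and Nirenberg \cite{CLN} and to Dinew and Dinew \cite{DD}; the latter proved that a subharmonic function which is plurisubharmonic off a closed null set is plurisubharmonic. The case of Theorem~1 with a null set and $d$ fixed directions could be obtained by transferring their argument to the real setting. In general no elliptic inequality is available to us in advance. We therefore prove a version of the method, Lemma~\ref{key}, which needs only a sub-mean inequality along a sequence of scales, with no uniformity in the point. Theorem~2 requires in addition an argument with level sets, and Theorem~4 is proved by repeatedly breaking a concave crease into overlapping pieces.

\section{Notation and basic facts}

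We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls, $\lambda$ for the Lebesgue outer measure, $\Ha^k$ for the Hausdorff measure and $e_1,\dots,e_d$ for the standard basis. A function is \emph{locally convex} on an open set if it is convex on a ball around each point of that set; it is then convex on each convex subset. A function is \emph{separately convex} if it is convex on all lines parallel to the coordinate axes. Such a function on $\er^d$ is locally Lipschitz.

Let $M$ be closed and $U$ open. We call $f:U\to\er$ \emph{$M$-admissible} if it is continuous on $U$ and locally convex on $U\setminus M$. By continuity, an $M$-admissible function on $\er^d$ is convex on every clear segment.

The first lemma is the standard test for convexity from the theory of viscosity solutions.

\begin{lemma}\label{test}
Let $f$ be continuous and non-convex on an open convex set $U$. Then there are a ball $\overline B(z,R)\subset U$ and a quadratic polynomial $\varphi$, whose Hessian has a negative eigenvalue, such that $f(z)=\varphi(z)$ and $f<\varphi$ on $\overline B(z,R)\setminus\{z\}$.
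\end{lemma}

\begin{proof}
After subtracting an affine function we may assume, in suitable affine coordinates $(x,y)\in\er^{d-1}\times\er$, that $f(0,\pm1)=0$ and $f(0,y_0)=3\eps>0$ for some $|y_0|<1$. Take a cylinder $Z=\{|x|\le\delta,\ |y|\le1\}\subset U$ so thin that $f<\eps$ on its top and bottom. For large $\Lambda$ the function $f+\eps y^2-\Lambda|x|^2$ is smaller than $2\eps$ on $\partial Z$. Hence it attains its maximum $m$ over $Z$ at an interior point $z$. Put $\varphi(x,y)=m-\eps y^2+\Lambda|x|^2+\frac\eps2|(x,y)-z|^2$.
\end{proof}

Next we show that $c$-removability is a local property.

\begin{lemma}\label{local}
\begin{enumerate}[(1)]
\item If $M$ is $c$-removable and $U$ is open and convex, then every $M$-admissible function on $U$ is convex.
\item A closed set covered by countably many closed $c$-removable sets is $c$-removable.
\end{enumerate}
\end{lemma}

\begin{proof}
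(1) Suppose that $f$ is $M$-admissible on $U$ and non-convex, and apply Lemma~\ref{test}. After an isometry and the subtraction of an affine function, $z=0$ and $\varphi(x,y)=q(x)-\eps y^2$, where $q$ is a quadratic form and $\eps>0$. Choose $\Lambda>0$ with $q(x)\le(\Lambda-\eps)|x|^2$, and put $h(x,y)=\Lambda|x|^2-\eps R^2/2$. On $\overline B(0,R)$ we have
$$
f-h\le-\eps(|x|^2+y^2)+\eps R^2/2,
$$
which is negative near the boundary. So the function equal to $\max(f,h)$ on $B(0,R)$ and to $h$ elsewhere is $M$-admissible on $\er^d$. It vanishes at the origin and is negative at $(0,\pm R)$, so it is not convex. This is a contradiction.

(2) Let $M\subset\bigcup_i M_i$ and let $f$ be $M$-admissible on $\er^d$. The set $S$ of points near which $f$ is not convex is a closed subset of $M$. If $S\ne\emptyset$, the Baire theorem gives an open ball $U$ and an index $i$ with $\emptyset\ne S\cap U\subset M_i$. Then $f$ is $M_i$-admissible on $U$, hence convex on $U$ by (1), which contradicts $S\cap U\neq\emptyset$.
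\end{proof}

\section{Functions with the sub-mean property}

\begin{definition}
A continuous function $f:\er^d\to\er$ has the \emph{sub-mean property at $x$} if there is $c>0$ such that, for some arbitrarily small $r>0$, there is a Borel probability measure $\mu$ on $\overline B(0,r)$ with
\begin{equation}\label{mean}
\int y\,d\mu(y)=0,\quad
\inf_{|e|=1}\int|e\cdot y|\,d\mu(y)\ge cr,\quad
f(x)\le\int f(x+y)\,d\mu(y).
\end{equation}
\end{definition}

\begin{remark}\label{cross}
If $f$ is convex on $d$ segments centred at $x$ with linearly independent directions $v_1,\dots,v_d$, then $f$ has the sub-mean property at $x$. Indeed, take $\mu$ uniformly distributed on the $2d$ points $\pm rv_i$, and $c=\min_{|e|=1}\frac1d\sum_i|e\cdot v_i|$.
\end{remark}

\begin{lemma}\label{key}
Let $f:\er^d\to\er$ be continuous. Suppose that
\begin{enumerate}[(1)]
\item $f$ has the sub-mean property at every point;
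\item for almost every $x$ there is a dense set of $v\in S^{d-1}$ such that $f$ is convex on some segment of direction $v$ centred at $x$.
\end{enumerate}
Then $f$ is convex.
\end{lemma}

\begin{proof}
Suppose not. Take $\varphi$ and $B=B(z,R)$ from Lemma~\ref{test} and put $u=f-\varphi$. Call $(x,p)\in B\times\er^d$ a \emph{contact pair} if $y\mapsto u(y)-p\cdot y$ attains its maximum over $\overline B$ at $x$. Let $E$ be the set of all points $x$, and $P$ the set of all slopes $p$, that occur in contact pairs. Since $u(z)>\max_{\partial B}u$, the set $P$ contains a neighbourhood of $0$. We shall reach a contradiction by showing that $\lambda(P)=0$.

If $x\in E$ and $v\in S^{d-1}$, then for small $t>0$
$$
f(x+tv)+f(x-tv)-2f(x)\le t^2D^2\varphi(v,v).
$$
The right-hand side is negative for a non-empty open set of directions $v$. Hence $\lambda(E)=0$ by (2).

For $c>0$ let $E_c$ consist of those points of $E$ at which the sub-mean property holds with the constant $c$. Let $P_c$ be the set of slopes of contact pairs with points in $E_c$. By (1), $P=\bigcup_{k\ge1}P_{1/k}$, so it is enough to prove that $\lambda(P_c)=0$ for fixed $c\le1$.

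Put $A=\|D^2\varphi\|$. Let $(x,p)$ be a contact pair with $x\in E_c$, and let $r$ and $\mu$ satisfy \eqref{mean} and $\overline B(x,r)\subset B$. We claim that
\begin{equation}\label{slope}
|q|\le 4Ar/c\quad\text{whenever $(x+w,p+q)$ is a contact pair and $|w|\le cr/4$.}
\end{equation}
To see this, put $W(y)=u(x+y)-u(x)-p\cdot y$ for $|y|\le r$. The first contact pair gives $W\le0$. The second gives $W(y)-q\cdot y\le W(w)-q\cdot w\le|q|cr/4$. Therefore
$$
W(y)\le\min(0,q\cdot y)+|q|cr/4 .
$$
By \eqref{mean} we have $\int W\,d\mu\ge-Ar^2$ and
$$
\int\min(0,q\cdot y)\,d\mu(y)=-\frac12\int|q\cdot y|\,d\mu(y)\le-|q|cr/2 .
$$
So $-Ar^2\le-|q|cr/4$, which is \eqref{slope}.

Now let $G\supset E$ be open. Using \eqref{slope} with $\rho_x=cr/20$, we find for each $x\in E_c$ a ball $\overline B(x,\rho_x)\subset G\cap B$ with this property: the slopes of all contact pairs with points in $\overline B(x,5\rho_x)$ lie in one closed ball of radius $80A\rho_x/c^2$. By the $5r$-covering theorem \cite[Theorem~2.1]{Mat}, there is a countable disjoint family of the balls $\overline B(x,\rho_x)$ whose five-fold enlargements cover $E_c$. Consequently
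$$
\lambda(P_c)\le(80A/c^2)^d\,\lambda(G).
$$
Since $\lambda(G)$ can be made arbitrarily small, $\lambda(P_c)=0$.
\end{proof}

The next lemma is needed only for the last sentence of Theorem~1. Its planar case follows from \cite[Lemma~3.1]{PR}, which goes back to \v Sver\'ak. The linear minorant in the proof is a special case of a theorem of Kirchheim and Kristensen \cite{KK}; we include the short argument.

\begin{lemma}\label{angle}
Let $f:\er^d\to\er$ be separately convex and let $L$ be a segment. If $f|_L$ is locally convex outside a closed countable subset of $L$, then $f|_L$ is convex.
\end{lemma}

\begin{proof}
Otherwise the set of inner points of $L$ near which $f|_L$ is not convex is non-empty, countable and locally compact. So it has an isolated point. We may assume that this point is $0$ and that $f(0)=0$. The function $h_0(y)=\limsup_{t\to0+}f(ty)/t$ is Lipschitz, positively $1$-homogeneous and separately convex. For $i=1,\dots,d$ put
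$$
h_i(y)=\lim_{s\to\infty}\big(h_{i-1}(y+se_i)-sh_{i-1}(e_i)\big).
$$
If $h_{i-1}$ has the three properties just listed, the bracket is convex and bounded in $s\ge0$, hence non-increasing. So the limit exists, $h_i\le h_{i-1}$, and $h_i$ inherits the three properties. By induction, $h_i(y+se_j)=h_i(y)+sh_i(e_j)$ for all $s\in\er$ and $j\le i$. Thus $h_d$ is a linear minorant of $h_0$.

It follows that $-h_0(-v)\le h_0(v)$ for the direction $v$ of $L$. These two numbers are the left and right derivatives at $0$ of $t\mapsto f(tv)$, which is convex on both sides of $0$ near $0$. Hence $f|_L$ is convex near $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Let $f$ be $M$-admissible on $\er^d$. At points outside $M$ every direction is clear. Hence (a) and Remark~\ref{cross} give assumption (1) of Lemma~\ref{key}, and (b) gives assumption (2). So $f$ is convex.

If $M$ is intervally thin in $d$ independent directions, then $f$ is separately convex after a linear change of variables. By Lemma~\ref{angle} and continuity, $f$ is convex on every almost clear segment. So the weaker form of (b) again gives assumption (2).
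\end{proof}

\begin{proof}[Proof of Corollary~1]
Put $M=A_1\times\dots\times A_d$. If two factors are nowhere dense, then $M$ is intervally thin in each direction $e_i$, because some $A_j$ with $j\ne i$ is nowhere dense. If in addition some factor is null, Theorem~1 applies.

If at most one factor is nowhere dense, we may assume that $M\supset D\times\{0\}$ for an open ball $D\subset\er^{d-1}$. The function $-|x_d|$ is $M$-admissible on $D\times\er$, so $M$ is not $c$-removable by Lemma~\ref{local}.

Finally, let all factors have positive measure. As in \cite[Section~5]{PR}, we correct an indefinite quadratic form on the gaps of the factors. Fix $\frac1d<\kappa<\frac1{d-1}$ and put $Q(x)=|x|^2-\kappa(\sum_i x_i)^2$. This form is positive definite on each coordinate hyperplane, so there is $\Lambda>0$ such that all the forms $Q+\Lambda x_i^2$ are convex. By the density theorem, after a translation and a dilation we have
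$$
\Lambda\sum_i\lambda\big((0,1)\setminus A_i\big)<d(\kappa d-1).
$$
Let $\psi_i$ be a second primitive of the indicator function of $\er\setminus A_i$, and put $f(x)=Q(x)+2\Lambda\sum_i\psi_i(x_i)$. Near a point with $x_i\notin A_i$ the function $f$ is the sum of $Q+\Lambda x_i^2$ and a convex function. So $f$ is $M$-admissible. By the last display, the derivative of $t\mapsto f(t,\dots,t)$ is smaller at $1$ than at $0$. Hence $f$ is not convex.
\end{proof}

\begin{remark}
Suppose that a closed set $M$ is intervally thin in a direction $v$ and meets every line parallel to $v$ in a totally disconnected set. By \cite[Lemma~4.1]{PR}, for $U$ open, every locally convex function on $U\setminus M$ extends continuously to $U$. If $M$ is also $c$-removable, the extension is locally convex by Lemma~\ref{local}. Thus every null product of closed nowhere dense sets has the unique extension property studied in \cite{TT,PR}.
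\end{remark}

\section{Subsets of Lipschitz hypersurfaces}

In this section points of $\er^d$ are written as $(x,y)\in\er^{d-1}\times\er$. The following lemma says that a graph can carry a concave angle only where it is DC.

\begin{lemma}\label{dc}
Let $g:\er^{d-1}\to\er$ be continuous and let $f$ be $(\graph g)$-admissible on $\er^d$. Suppose that $f(x_0,\cdot)$ is not convex. Then there is an open ball $D\ni x_0$ such that $g$ is DC on $D$ and, for every $x\in D$, the function $f(x,\cdot)$ is convex on no neighbourhood of $g(x)$.
\end{lemma}

\begin{proof}
Each $f(x,\cdot)$ is convex on both closed half-lines ending at $g(x)$. Hence the right derivative of $f(x_0,\cdot)$ at $g(x_0)$, possibly $-\infty$, is smaller than the left one, possibly $+\infty$. Subtracting a multiple of $y$, we may assume that the former is negative and the latter positive. Put
$$
f_p(x,y)=f(x,y)+py,\qquad F_p(x)=f_p(x,g(x)).
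$$
By continuity there are $h,\kappa,a>0$ and an open ball $D\ni x_0$ such that
\begin{equation}\label{ridge}
f_p(x,g(x)\pm h)\le F_p(x)-\kappa\quad\text{for $x\in D$ and $|p|\le a$.}
\end{equation}
In particular $f(x,\cdot)$ is not convex for $x\in D$, which gives the second assertion. We claim that $F_p$ is convex on $D$ for $|p|\le a$. This will finish the proof, because $g=(F_a-F_{-a})/(2a)$.

Suppose that $F_p$ is not convex. Then there are a segment in $D$ and an affine function $\ell$ such that $F_p-\ell$ vanishes at the endpoints and has a maximum $m>0$ on the segment. Identify the segment with a real interval. Choose $t$ with $\max(0,m-\kappa)<t<m$, and put
$$
w(s,y)=f_p(s,y)-\ell(s)-t .
$$
Let $(\alpha,\beta)$ be a component of $\{s:w(s,g(s))>0\}$. Then $w(s,g(s))=0$ for $s=\alpha,\beta$. By \eqref{ridge}, $w(s,g(s)\pm h)<0$ for all $s\in[\alpha,\beta]$.

For such $s$ the function $w(s,\cdot)$ is convex on $[g(s),g(s)+h]$, non-negative at the left endpoint and negative at the right one. So it has exactly one zero $g_+(s)$ there, and it is positive before this zero and negative after it. The function $g_+$ has a compact graph, so it is continuous. Moreover, $g_+=g$ at $\alpha$ and $\beta$, and $g_+>g$ on $(\alpha,\beta)$.

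If $s\in(\alpha,\beta)$, then $w$ is convex on a neighbourhood of $(s,g_+(s))$. Near that point the set $\{w\le0\}$ coincides with the epigraph of $g_+$. Hence $g_+$ is locally convex on $(\alpha,\beta)$, and so convex on $[\alpha,\beta]$. In the same way, the zero $g_-(s)$ of $w(s,\cdot)$ in $[g(s)-h,g(s)]$ is a concave function of $s$. Thus $g_+-g_-$ is convex, vanishes at $\alpha$ and $\beta$, and is positive between them. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~2]
Suppose that $M$ contains the graph of $g_1-g_2$, where $g_1,g_2$ are convex on an open ball $D$. The two convex functions in
$$
f(x,y)=\min\big(2g_1(x)-y,\ 2g_2(x)+y\big)
$$
agree exactly on this graph. So $f$ is $M$-admissible on $D\times\er$, and it is not convex in $y$. By Lemma~\ref{local}(1), $M$ is not $c$-removable.

Now suppose that $M$ contains no DC piece. By Lemma~\ref{local}(2) we may assume that $M$ lies in the graph $G$ of one Lipschitz function. For each unit vector $v$ close enough to $e_d$, the set $G$ is also the graph of a Lipschitz function over $v^\bot$. Let $f$ be $M$-admissible on $\er^d$. If $f$ were non-convex on a line parallel to such a $v$, Lemma~\ref{dc} would give a DC piece near no point of which $f$ is convex. This piece would lie in $M$. Hence $f$ is convex on all lines in $d$ independent directions. As $\lambda(M)=0$, Remark~\ref{cross} and Lemma~\ref{key} show that $f$ is convex.
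\end{proof}

\begin{example}\label{weier}
Let $g(x)=\sum_{n\ge1}4^{-n}\sin(2^nx_1)$ for $x\in\er^{d-1}$. Its derivative in $x_1$ is the Weierstrass function $\sum2^{-n}\cos(2^nx_1)$, which is $\alpha$-H\"older for every $\alpha<1$ and has a finite derivative at no point \cite{H}. It therefore has bounded variation on no interval, and $g$ is DC on no ball.

The graph contains no DC piece in any other position either. Indeed, suppose that a relatively open part of it is the graph of a DC function $\tilde g$ over $v^\bot$. Since $\tilde g$ is locally Lipschitz, $v$ is transversal to this part, and $\tilde g$ is $C^1$. By Alexandrov's theorem $\nabla\tilde g$ is differentiable at some point. The two parametrizations differ by a $C^1$ diffeomorphism, so the unit normal, and with it $\nabla g$, would be differentiable at some $x$. This is false. By Theorem~2, the graph of $g$ is $c$-removable.
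\end{example}

\section{Two examples}

We first treat the Koch curves. Fix $\theta\in(0,\pi/4)$ and put $\rho=1/(2\cos\theta)$, so that $2\rho^2<1$. Let $T$ be a closed isosceles triangle with base $[a,b]$, apex $s$ and base angles $\theta$. Define $a',b'\in[a,b]$ by
$$
|a-a'|=|b-b'|=\rho^2|a-b| .
$$
The \emph{children} of $T$ are the triangle with base $[a,s]$ and apex $a'$, and the triangle with base $[s,b]$ and apex $b'$. They are similar to $T$ with ratio $\rho$, and they meet only at $s$.

Let $\T_0$ consist of one such triangle $T_0$ with base of length $1$, and let $\T_{n+1}$ consist of the children of the members of $\T_n$. The Koch curve is
$$
K_\theta=\bigcap_{n}\bigcup\T_n .
$$
It is an arc of dimension $\log2/\log(2\cos\theta)$, and it is null because $2\rho^2<1$. By induction, two distinct members of $\T_n$ can meet only in a common endpoint of their bases.

\begin{lemma}\label{koch}
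The following statements hold for $M=K_\theta$.
\begin{enumerate}[(1)]
\item The base of each $T\in\T_n$ is clear.
\item There is $\gamma=\gamma(\theta)\in(0,1)$ such that for each vertex $z$ of each $T\in\T_n$ there are unit vectors $v_1,v_2$ with $|\det(v_1,v_2)|\ge\sin\theta$ for which both segments $[z-\gamma\rho^nv_i,z+\gamma\rho^nv_i]$ are clear.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A compact subsegment of the open base of $T$ has positive distance from the other members of $\T_n$. A small translation away from $T$ makes it disjoint from $K_\theta$.

(2) Fix $0<\eta<\min(\theta,\pi-4\theta)$. Let $N(T)$ be the open isosceles triangle with base angles $\eta$ which has the same base as $T$ and lies on the other side of it. We show by induction on $n$ that $N(T)\cap K_\theta=\emptyset$ for $T\in\T_n$.

For $n\le1$ the set $N(T)$ lies outside $T_0$. For $n\ge2$ let $S\in\T_{n-2}$ be the grandparent of $T$, with the points $a,b,s,a',b'$ as above. If the base of $T$ is $[a,a']$ or $[b',b]$, then $N(T)\subset N(S)$. Otherwise the base is $[a',s]$ or $[s,b']$. In that case $N(T)$ lies in the open triangle $a'b's$, whose angles are $2\theta$, $2\theta$ and $\pi-4\theta$. This triangle lies in the interior of $S$ and misses the children of $S$, so it misses $K_\theta$.

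If $z$ is a vertex of $T_0$, take the directions of the two sides of $T_0$ at $z$. The corresponding lines support $T_0\supset K_\theta$, so all segments in them are clear.

Otherwise $z$ is one of the points $a',b'$ of some $S\in\T_m$ with $m<n$, say $z=a'$. The interior of $S\cup N(S)$ contains $a'$, and its intersection with $K_\theta$ lies in the children of $S$. The child with base $[s,b]$ does not contain $a'$. All these configurations are similar, so there is $\gamma=\gamma(\theta)\in(0,1)$ such that $K_\theta\cap B(a',2\gamma\rho^m)$ lies in the triangle $asa'$. Let $v_1,v_2$ be the directions of the two sides of this triangle at $a'$. The segments in (2) lie in the ball and on supporting lines of the triangle, so arbitrarily small translations move them off $K_\theta$.

In both cases $|\det(v_1,v_2)|$ equals $\sin\theta$ or $\sin2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~3]
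Let $f$ be $K_\theta$-admissible on $\er^2$. Since $K_\theta$ is null, by Lemma~\ref{key} it is enough to verify the sub-mean property at each $x\in K_\theta$.

Choose triangles $T_n\in\T_n$ containing $x$, each a child of the previous one. Let $L_n$ be the affine function which agrees with $f$ at the vertices of $T_n$. Two vertices of $T_{n+1}$ are vertices of $T_n$. The third lies on the base of $T_n$, where $f$ is convex by Lemma~\ref{koch}(1). Therefore $L_{n+1}\le L_n$ on $T_{n+1}$. Since $L_n(x)\to f(x)$ by continuity, we have $f(x)\le L_n(x)$ for all $n$.

Fix $n$ and write $x=\sum_{j=1}^3t_jz_j$ as a convex combination of the vertices of $T_n$. Let $v_{j1},v_{j2}$ be the vectors given by Lemma~\ref{koch}(2) for $z_j$. Let $\mu$ put mass $t_j/4$ at each of the points
$$
z_j-x\pm\gamma\rho^nv_{ji},\qquad j=1,2,3,\quad i=1,2 .
$$
This is a probability measure on $\overline B(0,r)$, where $r=2\rho^n$, and its barycentre is $0$. Since $f$ is convex on clear segments,
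$$
f(x)\le L_n(x)=\sum_jt_jf(z_j)\le\int f(x+y)\,d\mu(y).
$$
Let $|e|=1$. We have $|\xi+\zeta|+|\xi-\zeta|\ge2|\zeta|$ for real $\xi,\zeta$, and $|e\cdot v_{j1}|+|e\cdot v_{j2}|\ge|\det(v_{j1},v_{j2})|$. Hence $\int|e\cdot y|\,d\mu(y)\ge\frac12\gamma\rho^n\sin\theta$. So \eqref{mean} holds with $c=\frac14\gamma\sin\theta$.
\end{proof}

We turn to Theorem~4 and write $z=(x,y)\in\er^{d-1}\times\er$. Call a function \emph{layered} if it is given by a finite sum
\begin{equation}\label{layer}
f(x,y)=C(x,y)-\sum_ja_j(x)\,|y-y_j| ,
\end{equation}
where $C\in C^\infty(\er^d)$, the $a_j\in C_c^\infty(\er^{d-1})$ are non-negative, the $y_j$ are distinct, and $D^2f$ is positive semidefinite off the hyperplanes $\{y=y_j\}$. Such a function is smooth outside $\bigcup_j(\supp a_j\times\{y_j\})$. By continuity of the Hessian it is locally convex there.

The next lemma splits the creases of a layered function and moves the parts to different heights.

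\begin{lemma}\label{split}
Let $f$ be layered as in \eqref{layer} and let $\eps>0$. Let each $a_j$ be written as a finite sum $\sum_ka_{jk}$ of non-negative functions in $C_c^\infty(\er^{d-1})$. Then there is a layered function
$$
\tilde f(x,y)=\tilde C(x,y)-\sum_{j,k}a_{jk}(x)\,|y-y_{jk}|
$$
such that $|y_{jk}-y_j|<\eps$ and
\begin{equation}\label{close}
|\tilde f-f|+|\nabla_x(\tilde f-f)|+|\partial_y(\tilde C-C)|\le\eps(1+|z|^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta\in(0,\eps)$ be small; $A$ denotes a large constant independent of $\delta$. Put $I=\bigcup_j[y_j-\delta,y_j+\delta]$, choose distinct numbers $y_{jk}\in[y_j-\delta,y_j+\delta]$, and define
$$
E(x,y)=\sum_{j,k}a_{jk}(x)\big(|y-y_j|-|y-y_{jk}|\big).
$$
Each bracket is bounded by $\delta$, is $2$-Lipschitz and piecewise affine, and is locally constant off $I$. So $|E|$, $|\nabla_xE|$ and $\|D_x^2E\|$ are at most $A\delta$. Off the hyperplanes $\{y=y_j\}$ and $\{y=y_{jk}\}$ we have $\partial_y^2E=0$ and $|\partial_y\nabla_xE|\le A$. Moreover, $\partial_y\nabla_xE=0$ for $y\notin I$.

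Take a smooth convex $\psi:\er\to\er$ with $\psi(0)=\psi'(0)=0$, with $\psi''\ge\delta^{-1/2}$ on $I$, and with $\int\psi''\le A\delta^{1/2}$. Put
$$
P(x,y)=\delta^{1/4}|x|^2+\psi(y),\qquad \tilde C=C+P .
$$
Then $\tilde f=f+E+P$, and \eqref{close} holds for small $\delta$.

Assume also that $A\delta\le\delta^{1/4}$ and $A^2\le\delta^{-1/4}$. Consider the Hessian form of $E+P$ off the old and new hyperplanes, applied to a vector $(\xi,\tau)$. For $y\notin I$ it is at least $\delta^{1/4}|\xi|^2$. For $y\in I$ it is at least
$$
\delta^{1/4}|\xi|^2-2A|\xi||\tau|+\delta^{-1/2}\tau^2\ge0 .
$$
Hence $D^2\tilde f$ is positive semidefinite off the old and new hyperplanes. Since $\tilde f$ is smooth off the new ones, it is layered.
\end{proof}

\begin{proof}[Proof of Theorem~4]
Take a non-zero smooth function $a\ge0$ supported in $[0,1]^{d-1}$, and put
$$
f_0(z)=\Lambda(1+|z|^2)^2-a(x)|y| .
$$
The Hessian of the first term is at least $4\Lambda(1+|z|^2)$ times the identity. For $y\ne0$, the Hessian of the second has norm $O(1+|y|)$. So $f_0$ is layered for large $\Lambda$. It is not convex, since $f_0(x,\cdot)$ has a concave angle whenever $a(x)>0$. Fix $z_1,z_2$ with
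\begin{equation}\label{fail}
f_0(z_1)+f_0(z_2)<2f_0\Big(\frac{z_1+z_2}2\Big).
\end{equation}

Put $s_0=1$ and $s_{n+1}=\frac12(1+2^{-n-1})s_n$. Then $s_n/2<s_{n+1}<s_n$ and $s_n\le3\cdot2^{-n}$. We construct layered functions $f_n$, each with $2^{n(d-1)}$ terms $(a_j,y_j)$ satisfying $\sum_ja_j=a$, together with boxes $Q_j\times J_j$ such that:
\begin{itemize}
\item $Q_j$ is a closed cube of side $s_n$ containing $\supp a_j$;
\item the $J_j$ are pairwise disjoint closed intervals of length at most $s_n$, and $y_j$ is an interior point of $J_j$.
\end{itemize}
For $n=0$ use the box $[0,1]^{d-1}\times[-\frac12,\frac12]$. Given stage $n$, let $Q_{jk}$ be the $2^{d-1}$ cubes of side $s_{n+1}$ placed in the corners of $Q_j$. Their interiors relative to $Q_j$ cover $Q_j$. So a smooth partition of unity gives $a_j=\sum_ka_{jk}$ with $a_{jk}\ge0$ and $\supp a_{jk}\subset Q_{jk}$. Lemma~\ref{split}, with $\eps=\eps_n$ so small that each $y_{jk}$ is interior to $J_j$, yields $f_{n+1}$. We then choose short disjoint intervals $J_{jk}\subset J_j$ around the points $y_{jk}$.

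Let $K_n$ be the union of the boxes of stage $n$, and put $K=\bigcap_nK_n$. For every $n$ this compact set is covered by $2^{n(d-1)}$ sets of diameter at most $3\sqrt d\,2^{-n}$. Hence $\Ha^{d-1}(K)<\infty$. Two points of $K$ with the same last coordinate lie in the same box at every stage, so they coincide. Thus the projection to the last axis maps $K$ homeomorphically onto a compact set $Y$, and $Y$ contains no interval. It follows that $K$ is totally disconnected and intervally thin in all directions orthogonal to $e_d$.

We take the $\eps_n$ summable. By \eqref{close}, the $f_n$ converge locally uniformly to a function $f$. If $\sum\eps_n$ is small enough, then $f$ still satisfies \eqref{fail}, so it is not convex. Each point outside $K$ is the centre of a ball which misses $K_n$ for all large $n$. For these $n$ the function $f_n$ is convex on the ball, and therefore so is $f$. Thus $K$ is not $c$-removable.

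Finally, \eqref{close} bounds $\nabla_xf_n$ and the $y$-derivative of the smooth part of $f_n$ on bounded sets, uniformly in $n$. The $y$-derivative of the remaining sum is bounded by $\sum_ja_j=a$. Hence $f$ is locally Lipschitz.
\end{proof}

\begin{remark}\label{cont}
The set $K$ contains no DC piece, so Theorem~2 does not extend to all sets of finite $\Ha^{d-1}$ measure. It does not extend to graphs of continuous functions either. For $d=2$ we have $K=\{(g(y),y):y\in Y\}$ with $g$ continuous. Extend $g$ continuously to $\er$, affinely on each component of $\er\setminus Y$, and add $\dist(\cdot,Y)$ times a continuous nowhere differentiable function. The resulting graph contains $K$, so it is not $c$-removable. It contains no rectifiable arc, hence no DC piece.
\end{remark}

\section{Open problems}

Corollary~1 and Theorem~2 solve the characterization problem of \cite{PR} within two classes of sets; in general it remains open. Theorem~4 shows that the answer must take a different form already in the following case.

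\begin{problem}
Which compact sets of finite $\Ha^{d-1}$ measure are $c$-removable?
\end{problem}

The proof of Lemma~\ref{key} uses the sub-mean property at every contact point.

\begin{problem}
Does Theorem~1 remain true if (a) is assumed only at $\Ha^{d-1}$-almost every point of $M$?
\end{problem}

The last question concerns the range between Theorem~2 and Remark~\ref{cont}.

\begin{problem}
For which $\alpha\in(0,1)$ is the graph of every $\alpha$-H\"older function $c$-removable, provided that it contains no DC piece?
\end{problem}

\end{document}
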